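\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\modL}{mod\text-\Lambda}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\title{Bases of torsion pairs and maximal green sequences}
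\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa proved that, for a finite dimensional hereditary algebra over any field, maximal green sequences can be described by nonlinear stability functions, by green paths, by finite Harder-Narasimhan systems and by hom-orthogonal sequences of Schurian modules. We give a short, self-contained proof. It uses torsion pairs, the Euler form and the right exactness of $\Ext^1$, and it derives the Fomin-Zelevinsky mutation rule directly from these.
\end{abstract}

\maketitle

Stability for representations of quivers goes back to King \cite{King}, and the Harder-Narasimhan (HN) filtrations that it produces were put to use by Reineke \cite{R}. Maximal green sequences were introduced by Keller \cite{Keller}. They are defined by the matrix mutation of Fomin and Zelevinsky \cite{FZ}, with no reference to modules. Igusa \cite{I} showed that, for hereditary algebras, they are the same thing as finite stability conditions. The purpose of this paper is to prove his theorem by elementary means.

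Throughout, $\Lambda$ is a finite dimensional hereditary algebra over a field $K$, with simple modules $S_1,\cdots,S_n$, $n\ge1$. Modules are finite dimensional, and $\undim X\in\mathbb N^n$ lists the composition multiplicities of $X$. A module is \emph{Schurian} if its endomorphism ring is a division algebra. The other terms in the theorem are recalled in Sections \ref{sec1}, \ref{sec2} and \ref{ss: FZ}.

\begin{mainthm}[{\cite[Theorem C]{I}}]\label{thm: main}
For nonzero vectors $\beta_1,\cdots,\beta_m\in\mathbb N^n$ the conditions below are equivalent. In {\rm(a)--(d)} the module $M_i$ is required to have dimension vector $\beta_i$.
\begin{enumerate}
\item[(a)] Some green nonlinear stability function has exactly $m$ semistable pairs $(M_i,t_i)$, and $t_1<\cdots<t_m$.
\item[(b)] Some generic green path crosses the walls $D(M_1),\cdots,D(M_m)$, in this order, and no others.
\item[(c)] Some modules $M_1,\cdots,M_m$ form a finite HN-system.
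\item[(d)] Some Schurian modules $M_1,\cdots,M_m$ satisfy $\Hom(M_i,M_j)=0$ for $i<j$, and inserting a nonzero module anywhere in the sequence destroys this property.
\item[(e)] The successive mutations of some maximal green sequence for $\Lambda$ are at the $c$-vectors $\beta_1,\cdots,\beta_m$.
\end{enumerate}
\end{mainthm}

We prove two cycles of implications:
\[
(a)\Rightarrow(b)\Rightarrow(e)\Rightarrow(a),\qquad\qquad (c)\Rightarrow(d)\Rightarrow(e)\Rightarrow(c).
\]
Both rest on one notion. A \emph{base} of a torsion pair $(\cT,\cF)$ is a basis of $\mathbb Z^n$, taken from the set $\undim\cF\cup-\undim\cT$, in which every element of this set has nonnegative coordinates. Theorem \ref{thm: key} says that a base can be mutated at any of its positive vectors, and that the new base is given by the Fomin-Zelevinsky rule. The chambers and walls needed for (a) and (b) are then read off from the base.

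The proof in \cite{I} uses the cluster category, the virtual stability and $c$-vector theorems of \cite{IOTW}, the results of Ingalls and Thomas \cite{InTh}, an HN-theorem for nonlinear stability functions, and a separate argument that keeps nonexceptional walls away from the cluster complex. Later work treats parts of the theorem more generally, taking maximal chains of torsion classes as the definition of maximal green sequences. Demonet \cite{KD} and Li and Liu \cite{LL} relate these chains to (d) and (c). Br\"ustle, Smith and Treffinger \cite{BST} realize them by paths, using $\tau$-tilting theory \cite{AIR}, \cite{DIJ}. To reach (e) along this route one needs, in addition, a categorification of mutation such as those in \cite{N}, \cite{ST}, \cite{IOTW}. None of these results is used here, and neither is sign coherence of $c$-vectors. On the other hand, our argument is confined to hereditary algebras.

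The closest earlier work is that of Speyer and Thomas \cite{ST} and King and Qiu \cite{KQ}, who mutate collections of objects of the derived category. In their language, a base consists of the classes of the simple objects of a Happel-Reiten-Smal{\o} tilt \cite{HRS}; the cones attached to such tilts are studied in \cite{BPPW}. The modules that we construct in Section \ref{ss: mutation} are those given by mutation of simple-minded collections \cite{KY}, \cite{BY}, \cite{HI}. To control this mutation, \cite{ST} and \cite{KQ} appeal to exceptional sequences or silting objects, and to cluster theory. What appears to be new here is that nonnegativity of coordinates is a sufficient induction hypothesis. Two inequalities for the Euler form, \eqref{eq: acyclic} and \eqref{eq: cone}, then take the place of that machinery.

\vskip.2cm
Contents of the paper:
\vskip.2cm

Section \ref{sec1}. We recall stability functions and green paths, and check $(a)\Rightarrow(b)$.

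Section \ref{sec2}. We recall finite HN-systems and torsion pairs, and check $(c)\Rightarrow(d)$.

Section \ref{sec3}. We state Theorem \ref{thm: key} and deduce the four implications that involve (e).

Section \ref{sec4} proves Theorem \ref{thm: key}. It depends only on Sections \ref{ss: torsion} and \ref{ss: bases}.

\section{Stability functions and green paths}\label{sec1}

The definitions in this section and the next are those of \cite{I}.

\begin{defn}
A \emph{nonlinear stability function} is a family $Z_t(x)=a_t\cdot x+\sqrt{-1}\,b_t\cdot x$, $t\in\mathbb R$, where $a_t\in\mathbb R^n$ and $b_t\in(0,\infty)^n$ are $C^1$ in $t$ and have zero derivative for large $|t|$. The \emph{slope} of a module $X\ne0$ is
\[
\mu_t(X)=\frac{a_t\cdot\undim X}{b_t\cdot\undim X}.
\]
The pair $(X,t)$ is \emph{semistable} if $\mu_t(X)=t$ and $\mu_t(X')\ge t$ for all nonzero $X'\subseteq X$. We call $Z_\bullet$ \emph{green} if $\frac d{dt}\mu_t(X)<1$ at every semistable pair.
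\end{defn}

\begin{defn}
The \emph{wall} of a module $X\neq0$ is
\[
D(X)=\{x\in\mathbb R^n\mid x\cdot\undim X=0,\ \ x\cdot\undim X'\le0\text{ for all }X'\subseteq X\}.
\]
A \emph{green path} is a $C^1$ map $\gamma:\mathbb R\to\mathbb R^n$ which has negative coordinates for $t\ll0$, has positive coordinates for $t\gg0$, and satisfies $\gamma'(t)\cdot\undim X>0$ whenever $\gamma(t)\in D(X)$.
\end{defn}

As in \cite[Section 3.1]{I}, conditions (a) and (b) count indecomposable modules up to isomorphism. Thus (b) asks for a green path $\gamma$, times $t_1<\cdots<t_m$ and indecomposable modules $M_i$ such that, for $X$ indecomposable,
\begin{equation}\label{eq: generic}
\gamma(t)\in D(X)\iff t=t_i\text{ and }X\cong M_i\text{ for some }i.
\end{equation}
Condition (a) asks the same of a green $Z_\bullet$, with ``$(X,t)$ is semistable'' on the left. In \cite{I} the walls crossed are also required to have codimension one. This turns out to be automatic (Remark \ref{rem: readings}).

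\begin{lem}\label{lem: Z and gamma}
Let $\gamma_Z(t)=tb_t-a_t$. Then $(X,t)$ is semistable if and only if $\gamma_Z(t)\in D(X)$, and $Z_\bullet$ is green if and only if $\gamma_Z$ is a green path. In particular, $(a)\Rightarrow(b)$.
\end{lem}

\begin{proof}
For every $X\ne0$ we have
\[
\gamma_Z(t)\cdot\undim X=(t-\mu_t(X))\,(b_t\cdot\undim X),
\]
and the last factor is positive. This gives the first claim. At a time when $\mu_t(X)=t$, the right side has derivative $(1-\frac d{dt}\mu_t(X))(b_t\cdot\undim X)$. Also, the term $tb_t$ determines the signs of the coordinates of $\gamma_Z(t)$ for large $|t|$. This gives the second claim.
\end{proof}

\section{Finite HN-systems and torsion pairs}\label{sec2}

\subsection{Finite HN-systems}
Let $\cE(M)$ be the class of modules, including $0$, that have a filtration with all factors isomorphic to $M$. Let $\add M$ be the class of direct sums of copies of $M$. The two agree if $M$ is \emph{rigid}, that is, if $\Ext^1(M,M)=0$.

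\begin{defn}
Schurian modules $M_1,\cdots,M_m$ form a \emph{finite HN-system} if every module $X$ has exactly one filtration $0=X_0\subseteq\cdots\subseteq X_m=X$ with $X_i/X_{i-1}\in\cE(M_i)$ for all $i$.
\end{defn}

The next argument is standard; see \cite{R} and \cite[Section 3.2]{I}.

\begin{prop}\label{prop: c to d}
$(c)\Rightarrow(d)$.
\end{prop}

\begin{proof}
Let $h:M_i\to M_j$ with $i<j$. The graph of $h$ is a submodule of $M_i\oplus M_j$, isomorphic to $M_i$, with quotient $M_j$. By uniqueness of the filtration it equals the graph of $0$, so $h=0$.

If $X\ne0$, the first and last nonzero factors of its filtration give nonzero maps $M_i\to X\to M_j$ with $i\le j$. So $X$ would have to be inserted before $M_i$ and after $M_j$, which is impossible.
\end{proof}

\subsection{Torsion pairs}\label{ss: torsion}
We recall the basic facts \cite[VI.1]{ASS}. Let $\cF$ be a class of modules containing $0$ and closed under submodules and extensions, and let $\cT=\{X\mid\Hom(X,\cF)=0\}$. Then $(\cT,\cF)$ is a \emph{torsion pair}. The class $\cT$ is closed under quotients and extensions, and every module $X$ has a unique submodule $tX\in\cT$ with $X/tX\in\cF$. It contains every submodule of $X$ that lies in $\cT$.

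\begin{lem}\label{lem: chain}
Let $(\cT_i,\cF_i)$ be torsion pairs with $0=\cT_0\subseteq\cdots\subseteq\cT_m=\modL$. Suppose that $\cT_i\cap\cF_{i-1}=\cE(M_i)$ with $M_i$ Schurian. Then $M_1,\cdots,M_m$ is a finite HN-system.
\end{lem}

\begin{proof}
Let $X_i$ be the torsion submodule of $X$ for $\cT_i$. Then $X_i/X_{i-1}$ is a quotient of $X_i$ and a submodule of $X/X_{i-1}$, so it lies in $\cT_i\cap\cF_{i-1}$. Conversely, any filtration with $i$th factor in $\cE(M_i)$ has $X_i\in\cT_i$ and $X/X_i\in\cF_i$, and this determines $X_i$.
\end{proof}

\section{Bases and maximal green sequences}\label{sec3}

\subsection{Bases}\label{ss: bases}
Write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$ over $K$. Since $\Ext^2=0$, the bifunctor $\Ext^1$ is right exact in each variable, and there is a bilinear \emph{Euler form} on $\mathbb Z^n$ with
\[
\eu{\undim X}{\undim Y}=\hom(X,Y)-\ext(X,Y).
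\]
Put $\omega(x,y)=\eu yx-\eu xy$ and $[r]_+=\max(r,0)$.

\begin{defn}\label{def: base}
A \emph{base} of a torsion pair $(\cT,\cF)$ is a basis $c=(c_1,\cdots,c_n)$ of $\mathbb Z^n$ with the following properties.
\begin{enumerate}
\item[(B1)] For each $j$, either $c_j=\undim N_j$ with $N_j\in\cF$, or $c_j=-\undim N_j$ with $N_j\in\cT$.
\item[(B2)] The vectors $\undim Y$ for $Y\in\cF$ and $-\undim X$ for $X\in\cT$ all lie in $\mathbb Nc_1+\cdots+\mathbb Nc_n$.
\end{enumerate}
We fix such modules $N_j$. We call $j$, $c_j$ and $N_j$ \emph{green} in the first case of (B1) and \emph{red} in the second.
\end{defn}

For example, the unit vectors $e_j=\undim S_j$ form a base of $(0,\modL)$.

\begin{mainthm}\label{thm: key}
Let $c$ be a base of $(\cT,\cF)$.
\begin{enumerate}
\item Each $N_j$ is Schurian and rigid. A nonzero map from a green $N_j$ to a module in $\cF$ is injective.
\item Every nonzero module in $\cF$ has a nonzero map to some green $N_j$.
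\item Let $k$ be green, and let $(\cT',\cF')$ be the torsion pair with $\cF'=\{Y\in\cF\mid\Hom(N_k,Y)=0\}$. Then the vectors
\[
c_k'=-c_k,\qquad c_j'=c_j+\left[\frac{\omega(c_k,c_j)}{\eu{c_k}{c_k}}\right]_+c_k\quad(j\ne k)
\]
form a base of $(\cT',\cF')$. Moreover $\cT'\cap\cF=\add N_k$, and $\eu{c_j'}{c_j'}=\eu{c_j}{c_j}$ for all $j$.
\end{enumerate}
\end{mainthm}

The proof is in Section \ref{sec4}. We write $t'X$ for the torsion submodule of $X$ for $\cT'$.

\subsection{Maximal green sequences}\label{ss: FZ}
Let $f_i=\dim_K\End(S_i)$. The initial exchange matrix $B_0=(b_{ij})$ of $\Lambda$ is given by
\[
f_ib_{ij}=\ext(S_i,S_j)-\ext(S_j,S_i)=\omega(e_i,e_j).
\]
Start with the $2n\times n$ matrix that has $B_0$ on top and the identity matrix below. \emph{Mutation} at $k\in\{1,\cdots,n\}$ replaces a $2n\times n$ matrix $(z_{ij})$ by $(z_{ij}')$, where \cite{FZ}
\begin{equation}\label{eq: FZ}
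z_{ij}'=\begin{cases}-z_{ij}&\text{if $i=k$ or $j=k$,}\\
z_{ij}+z_{ik}[z_{kj}]_++[-z_{ik}]_+z_{kj}&\text{otherwise.}\end{cases}
\end{equation}
At each stage we write $(b_{ij})$ for the top half. The columns $c_j$ of the bottom half are the \emph{$c$-vectors}.\footnote{The rule for the bottom half $C$ that is printed in \cite[Section 4.1]{I} is the one obeyed by $-C$. The signs in \eqref{eq: FZ} are the standard ones, and they reproduce the $c$-vectors of the example given there. See Example \ref{eg: B2}.} A \emph{green sequence} is a sequence of mutations, each at an index $k$ whose current $c$-vector $c_k$ is nonnegative. It is \emph{maximal} if no $c$-vector is nonnegative at the end.

\begin{prop}\label{prop: FZ}
After any green sequence, the $c$-vectors form a base of a torsion pair, and
\[
\eu{c_j}{c_j}=f_j,\qquad f_ib_{ij}=\omega(c_i,c_j).
\]
A further mutation at a green index changes the base as in Theorem \ref{thm: key}(3).
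\end{prop}

\begin{proof}
The first sentence holds for the empty sequence, since $S_j$ is rigid by Theorem \ref{thm: key}(1). Assume that it holds at some stage, and mutate at a green $k$. Since $c_k\ge0$, rule \eqref{eq: FZ} gives $c_k'=-c_k$ and $c_j'=c_j+[b_{kj}]_+c_k$ for $j\neq k$. This is the base of Theorem \ref{thm: key}(3), and so $\eu{c_j'}{c_j'}=f_j$.

It remains to compute $\omega$, as in \cite{NZ}. For $i,j\ne k$ we use $f_kb_{ki}=-f_ib_{ik}$ to get
\[
\omega(c_i',c_j')=f_ib_{ij}+f_ib_{ik}[b_{kj}]_++f_k[b_{ki}]_+b_{kj}=f_ib_{ij}'.
\]
If $i=k$ or $j=k$, then $\omega(c_i',c_j')=-\omega(c_i,c_j)=f_ib_{ij}'$.
\end{proof}

So a green sequence gives torsion pairs $(\cT_i,\cF_i)$ with $0=\cT_0\subseteq\cT_1\subseteq\cdots$. Let $M_i$ be the green module at which the $i$th mutation is made. We call the $M_i$ the \emph{modules of the sequence}. They are Schurian and rigid, $\undim M_i$ is the $c$-vector of the $i$th mutation, and
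\begin{equation}\label{eq: chain}
\cF_i=\{Y\mid\Hom(M_1\oplus\cdots\oplus M_i,Y)=0\},\qquad \cT_i\cap\cF_{i-1}=\add M_i=\cE(M_i).
\end{equation}

\subsection{Hom-orthogonality}

\begin{prop}\label{prop: d to e}
$(d)\Rightarrow(e)\Rightarrow(c)$.
\end{prop}

\begin{proof}
Assume (d). Suppose that, for some $0\le i<m$, we have a green sequence with modules $M_1,\cdots,M_i$, and consider its final base. By \eqref{eq: chain}, $M_q\in\cF_i$ for all $q>i$. By Theorem \ref{thm: key}(2) there is a nonzero map $g:M_{i+1}\to N_k$ with $k$ green. The module $N_k$ lies in $\cF_i$, but it cannot be inserted just before $M_{i+1}$. So there is a nonzero map $h:N_k\to M_q$ with $q>i$, and $h$ is injective by Theorem \ref{thm: key}(1). Then $hg\ne0$, which forces $q=i+1$. As $M_{i+1}$ is Schurian, $hg$ is invertible, so $h$ is an isomorphism. (This use of the composite $hg$ is adapted from \cite[Section 4.3]{I}.) Mutating at $k$ extends the green sequence by $M_{i+1}$.

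After $m$ steps no green $N_k$ remains, since it would lie in $\cF_m$ and could be inserted after $M_m$. This proves (e).

Assume (e). The final base has no green vector, so $\cF_m=0$ by Theorem \ref{thm: key}(2). Now \eqref{eq: chain} and Lemma \ref{lem: chain} give (c).
\end{proof}

\subsection{Chambers and wall crossing}
The \emph{chamber} of a base $c$ is the open convex cone
\[
U(c)=\{x\in\mathbb R^n\mid x\cdot c_j<0\text{ for all }j\}.
\]

\begin{lem}\label{lem: chamber}
Let $c$ be a base of $(\cT,\cF)$, and let $x$ lie in the closure of $U(c)$.
\begin{enumerate}
\item If $x\in U(c)$, then $x$ lies on no wall.
\item If $x\cdot c_k=0$, then $x\in D(X)$ for all nonzero $X\in\add N_k$.
\item Suppose that $x\cdot c_k=0$ for exactly one $k$, and that $k$ is green. Then $x\in D(X)$ only for $X\in\add N_k$. A $C^1$ path passing through $x$ with velocity $v$, where $v\cdot c_k>0$, lies in $U(c)$ just before and in $U(c')$ just after.
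\end{enumerate}
\end{lem}

\begin{proof}
By (B2), $x$ is $\le0$ on $\undim\cF$ and $\ge0$ on $\undim\cT$. This gives (2), because submodules of $X$ lie in $\cF$ if $k$ is green, and quotients of $X$ lie in $\cT$ if $k$ is red.

For (1) and (3), let $x\in D(X)$. Then $x\cdot\undim tX\le0$, so $-\undim tX$ is a nonnegative combination of those $c_j$ with $x\cdot c_j=0$. None of these is red. Hence $tX=0$ and $X\in\cF$. In case (1) this gives $x\cdot\undim X<0$, a contradiction.

In case (3) we have $x\cdot c_j'=x\cdot c_j<0$ for $j\ne k$, and $c_k'=-c_k$. This proves the claim about paths. Also $X/t'X\in\cF'$ and $x\cdot\undim(X/t'X)\ge0$, so $\undim(X/t'X)$ is a nonnegative multiple of $-c_k$. It is therefore zero, and $X\in\cT'\cap\cF=\add N_k$.
\end{proof}

\begin{prop}\label{prop: b to e}
$(b)\Rightarrow(e)\Rightarrow(a)$.
\end{prop}

\begin{proof}
Let $\gamma$ be as in \eqref{eq: generic}, and put $t_0=-\infty$, $t_{m+1}=\infty$. We construct, by induction on $i$, a green sequence with modules $M_1,\cdots,M_i$ whose final chamber $U(c)$ contains $\gamma(t)$ for $t_i<t<t_{i+1}$. It suffices to check this for one such $t$, since the boundary of $U(c)$ is covered by the walls $D(N_j)$, by Lemma \ref{lem: chamber}(2). For $i=0$, take $t\ll0$.

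Suppose that the sequence has been constructed for some $i<m$. By Lemma \ref{lem: chamber}(1), the point $x=\gamma(t_{i+1})$ is on the boundary of $U(c)$. If $x\cdot c_k=0$, then $N_k\cong M_{i+1}$ by Lemma \ref{lem: chamber}(2) and \eqref{eq: generic}, so $c_k=\pm\beta_{i+1}$. Hence there is exactly one such $k$. The function $\gamma(t)\cdot c_k$ is negative just before $t_{i+1}$ and vanishes there, while $\gamma'(t_{i+1})\cdot\beta_{i+1}>0$. So $c_k=\beta_{i+1}$ is green, and $\gamma$ passes into $U(c')$ by Lemma \ref{lem: chamber}(3). This completes the induction. For $i=m$ the chamber contains a vector with positive coordinates, so no $c_j$ is green. This proves (e).

Now take a maximal green sequence with modules $M_1,\cdots,M_m$ and chambers $U_0,\cdots,U_m$. Let $v=(1,\cdots,1)$. Choose $x_i\in\mathbb R^n$ which vanishes on $\beta_i$ and is negative on the other $n-1$ vectors of the base defining $U_{i-1}$. Put
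\[
\gamma_i(t)=x_i+(t-i)v.
\]
By Lemma \ref{lem: chamber}(3), after multiplying $x_i$ by a large positive number, $\gamma_i(t)$ lies in $U_{i-1}$ for $i-1\le t<i$ and in $U_i$ for $i<t\le i+1$. The first base is all green and the last is all red. So $\gamma_1(t)\in U_0$ for all $t<1$, and $\gamma_m(t)\in U_m$ for all $t>m$. Define $\gamma=\gamma_1$ for $t\le1$, $\gamma=\gamma_m$ for $t\ge m$, and
\[
\gamma(t)=(1-\lambda(t-i))\,\gamma_i(t)+\lambda(t-i)\,\gamma_{i+1}(t)\qquad(i\le t\le i+1,\ \ 1\le i<m),
\]
where $\lambda(s)=3s^2-2s^3$. Then $\gamma$ is $C^1$, with $\gamma(i)=x_i$ and $\gamma'(i)=v$. By convexity, $\gamma(t)\in U_i$ for $i<t<i+1$. By Lemma \ref{lem: chamber}, $\gamma$ is a green path satisfying \eqref{eq: generic} with $t_i=i$.

Finally, $\gamma=\gamma_Z$ for $b_t=v$ and $a_t=tv-\gamma(t)$, and $a_t$ is constant for $t\le1$ and for $t\ge m$. So Lemma \ref{lem: Z and gamma} gives (a).
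\end{proof}

Lemma \ref{lem: Z and gamma} and Propositions \ref{prop: c to d}, \ref{prop: d to e} and \ref{prop: b to e} prove Theorem \ref{thm: main}.

\begin{rem}\label{rem: readings}
The proofs show that the $M_i$ in any of (a)--(d) are the modules of the green sequence, so they are rigid. Every wall crossed in (b) contains a facet of a chamber, by Lemma \ref{lem: chamber}, so it has codimension one. Only Schurian modules were inserted in the proof of $(d)\Rightarrow(e)$, so (d) is unchanged if only such insertions are forbidden.
\end{rem}

\section{Proof of Theorem \ref{thm: key}}\label{sec4}

Fix a base $c$ of $(\cT,\cF)$. The duality $(-)^*=\Hom_K(-,K)$ gives a torsion pair $(\cF^*,\cT^*)$ over the hereditary algebra $\Lambda^{op}$, with base $-c$. This exchanges green and red. So in the next two lemmas each statement about red modules that has a green counterpart follows from that counterpart.

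\subsection{The modules of a base}
Part (1) of the following lemma is familiar from the minimal extending modules of \cite{BCZ}.

\begin{lem}\label{lem: schur}\
\begin{enumerate}
\item A nonzero map from a green $N_j$ to a module in $\cF$ is injective, with cokernel in $\cF$. A nonzero map from a module in $\cT$ to a red $N_j$ is surjective. In particular, every $N_j$ is Schurian.
\item If $j$ is green and $i\ne j$, then $\Hom(N_i,N_j)=0$. If moreover $i$ is red, then $\Ext^1(N_i,N_j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\ell(X)$ be the sum of the coordinates of $\undim X$ in the basis $c$. By (B2), $\ell\ge1$ on nonzero modules in $\cF$ and $\ell\le-1$ on nonzero modules in $\cT$. Let $h:N_j\to Y$ be nonzero, with $j$ green and $Y\in\cF$. Let $E\subseteq Y$ be the preimage of $t(\coker h)$. The exact sequence $0\to\ker h\to N_j\to E\to t(\coker h)\to0$ gives
\[
1=\ell(N_j)=\ell(\ker h)+\ell(E)+\bigl(-\ell(t(\coker h))\bigr).
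\]
All three terms are nonnegative and $\ell(E)\ge1$. So $\ker h=0$ and $t(\coker h)=0$.

(2) If $i$ is green, a nonzero map $N_i\to N_j$ would have a cokernel in $\cF$ of dimension vector $c_j-c_i$, contradicting (B2). If $i$ is red, then $\Hom(N_i,N_j)=0$ since $N_i\in\cT$ and $N_j\in\cF$.

Let $0\to N_j\to E\to N_i\to0$ be exact with $i$ red. Then $E\notin\cT$, because $-\undim E=c_i-c_j$. The composite $h:N_j\to E/tE$ has its cokernel in $\cT$, as this is a quotient of $N_i$. Since $E/tE$ is a nonzero module in $\cF$, it follows that $h\ne0$. By (1), $h$ is injective with cokernel in $\cT\cap\cF=0$. So $h$ is an isomorphism and the sequence splits.
\end{proof}

\begin{lem}\label{lem: acyclic}\
\begin{enumerate}
\item Every $N_j$ is rigid. If $i,j$ are green, then $\Ext^1(N_i,N_j)=0$ or $\Ext^1(N_j,N_i)=0$.
\item Every nonzero $Y\in\cF$ has a nonzero map to a green $N_j$. Every nonzero $X\in\cT$ receives a nonzero map from a red $N_j$.
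\end{enumerate}
\end{lem}

\begin{proof}
For green $i,j$, let $r_{ij}\in\mathbb N$ be the dimension of $\Ext^1(N_i,N_j)$ over the division algebra $\End(N_j)$. If $\undim Y=\sum y_ic_i$ and $j$ is green, then Lemma \ref{lem: schur}(2) gives
\begin{equation}\label{eq: pairing}
\hom(Y,N_j)-\ext(Y,N_j)=\hom(N_j,N_j)\Bigl(y_j-\sum_{i\text{ green}}y_ir_{ij}\Bigr).
\end{equation}
Apply this to $P=\Lambda/t\Lambda\in\cF$, with $\undim P=\sum p_ic_i$ and $p_i\ge0$. Since $\Hom(t\Lambda,N_j)=0$, we have $\Hom(P,N_j)=\Hom(\Lambda,N_j)\ne0$ and $\Ext^1(P,N_j)=0$. Therefore
\begin{equation}\label{eq: acyclic}
p_j>\sum_{i\text{ green}}p_ir_{ij}.
\end{equation}
So $r_{ij}\ne0$ implies $p_i<p_j$. This proves (1).

Now let $Y\in\cF$ be nonzero. Its coordinates $y_i$ are nonnegative and the red vectors are $\le0$, so $y_j>0$ for some green $j$. Choose such a $j$ with $p_j$ minimal. Then the sum in \eqref{eq: pairing} vanishes, and so $\hom(Y,N_j)>0$.
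\end{proof}

These lemmas prove parts (1) and (2) of Theorem \ref{thm: key}.

\subsection{Mutation of a base}\label{ss: mutation}

\begin{proof}[Proof of Theorem \ref{thm: key}(3)]
Put $M=N_k$ and $d=\hom(M,M)=\eu{c_k}{c_k}$. Note that $\cT\subseteq\cT'$ and $M\in\cT'$. By Lemma \ref{lem: schur}(1) we can factor out copies of $M$ from any $Y\in\cF$, one at a time and staying in $\cF$, until we reach a module in $\cF'$. Since $M$ is rigid, this shows that
\begin{equation}\label{eq: trace}
t'Y\in\add M\quad\text{for all }Y\in\cF.
\end{equation}
In particular, $\cT'\cap\cF=\add M$.

For $j\ne k$, let $\alpha_j$ be the dimension over $\End(M)$ of $\Ext^1(M,N_j)$ if $j$ is green, and of $\Hom(M,N_j)$ if $j$ is red. By Lemma \ref{lem: schur}(2),
\begin{equation}\label{eq: table}
\begin{aligned}
&j\text{ green:}&\quad\eu{c_k}{c_j}&=-d\alpha_j,&\quad\eu{c_j}{c_k}&=-\ext(N_j,M),\\
&j\text{ red:}&\quad\eu{c_k}{c_j}&=-d\alpha_j+\ext(M,N_j),&\quad\eu{c_j}{c_k}&=0.
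\end{aligned}
\end{equation}
For now, define $c'$ by $c_k'=-c_k$ and $c_j'=c_j+\alpha_jc_k$. This is a basis of $\mathbb Z^n$. Let $\Gamma=\mathbb Nc_1'+\cdots+\mathbb Nc_n'$. Steps 1 and 2 prove (B2), Step 3 proves (B1), and Step 4 identifies $\alpha_j$.

\vskip.2cm
\underline{Step 1}: $\undim Y\in\Gamma$ for $Y\in\cF'$.
\vskip.2cm

Write $\undim Y=\sum y_jc_j$ with $y_j\ge0$. Since $\Hom(M,Y)=0$, \eqref{eq: table} gives
\begin{equation}\label{eq: cone}
0\ge\eu{c_k}{\undim Y}\ge d\Bigl(y_k-\sum_{j\ne k}\alpha_jy_j\Bigr).
\end{equation}
So $\undim Y=\sum_{j\ne k}y_jc_j'+\bigl(\sum_{j\ne k}\alpha_jy_j-y_k\bigr)c_k'$ lies in $\Gamma$.

\vskip.2cm
\underline{Step 2}: $-\undim X\in\Gamma$ for $X\in\cT'$.
\vskip.2cm

We have $X/tX\in\cT'\cap\cF=\add M$ and $-\undim M=c_k'$. So we may assume that $X\in\cT$. By Lemma \ref{lem: acyclic}(2) and induction on length, $X$ is then filtered by nonzero quotients of red modules. So we may assume that $X=N_j/L$, with $j$ red and $L\subsetneq N_j$. The inclusion $tL\to N_j$ is not surjective, so $L\in\cF$ by Lemma \ref{lem: schur}(1). By \eqref{eq: trace}, $t'L\cong M^r$ for some $r$. Here $r\le\alpha_j$, because $\Hom(M,t'L)\subseteq\Hom(M,N_j)$. Hence
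\[
-\undim X=c_j+\undim L=c_j'+(\alpha_j-r)c_k'+\undim(L/t'L),
\]
which lies in $\Gamma$ by Step 1.

\vskip.2cm
\underline{Step 3}: Each $c_j'$ lies in $\undim\cF'$ or in $-\undim\cT'$.
\vskip.2cm

For $j=k$, use $M\in\cT'$. If $j\ne k$ is green, a basis of $\Ext^1(M,N_j)$ over $\End(M)$ gives an extension
\[
0\to N_j\to E\to M^{\alpha_j}\to0
\]
whose connecting map $\Hom(M,M^{\alpha_j})\to\Ext^1(M,N_j)$ is bijective. Since $\Hom(M,N_j)=0$, we get $\Hom(M,E)=0$. So $E\in\cF'$, and $\undim E=c_j'$.

If $j$ is red, a basis of $\Hom(M,N_j)$ over $\End(M)$ gives a map $u_j:M^{\alpha_j}\to N_j$ for which $\Hom(M,u_j)$ is bijective. Then $\ker u_j\in\cF'$ and $\coker u_j\in\cT\subseteq\cT'$, and
\[
c_j'=\undim\ker u_j+(-\undim\coker u_j).
\]
Both terms lie in $\Gamma$ by Steps 1 and 2. As $c_j'$ is one of the basis vectors, one term is zero and the other is $c_j'$. In particular, $u_j$ is injective or surjective.

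\vskip.2cm
\underline{Step 4}: $d\alpha_j=[\omega(c_k,c_j)]_+$ and $\eu{c_j'}{c_j'}=\eu{c_j}{c_j}$ for $j\neq k$.
\vskip.2cm

If $\alpha_j=0$, then $c_j'=c_j$, and $\omega(c_k,c_j)\le0$ by \eqref{eq: table}. So let $\alpha_j>0$. We claim that the $\ext$ term in the relevant row of \eqref{eq: table} vanishes. For green $j$ this is Lemma \ref{lem: acyclic}(1). For red $j$ we use right exactness, in the manner of Happel and Ringel \cite{HR}. If $u_j$ is surjective, then $\Ext^1(M,N_j)$ is a quotient of $\Ext^1(M,M^{\alpha_j})=0$. If $u_j$ is injective, then $\Ext^1(M^{\alpha_j},N_j)$ is a quotient of $\Ext^1(N_j,N_j)=0$. This proves the claim.

Thus $\eu{c_k}{c_j}=-d\alpha_j$ and $\eu{c_j}{c_k}=0$. It follows that $\omega(c_k,c_j)=d\alpha_j$ and
\[
\eu{c_j'}{c_j'}=\eu{c_j}{c_j}-d\alpha_j^2+d\alpha_j^2=\eu{c_j}{c_j}.
\]
So $c'$ is the basis in the statement of the theorem, and the proof is complete.
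\end{proof}

\begin{eg}\label{eg: B2}
All three constructions of Step 3 occur for the modulated quiver $\mathbb R\leftarrow\mathbb C$ of \cite[Section 4.1]{I}. Here $f_1=1$, $f_2=2$, $b_{12}=-2$ and $b_{21}=1$. The injective module $I_1$ and the projective module $P_2$ have dimension vectors $(1,1)$ and $(2,1)$. The table follows the maximal green sequence $2,1,2,1$. Its last column produces the module for the index that is not mutated.
\[
\begin{array}{c|c|c|c|l}
k&M&c_1'&c_2'&\text{new module}\\ \hline
2&S_2&(1,1)&(0,-1)&I_1,\text{ an extension of $S_2$ by $S_1$}\\
1&I_1&(-1,-1)&(2,1)&P_2=\ker(I_1^2\to S_2)\\
2&P_2&(1,0)&(-2,-1)&S_1=\ker(P_2\to I_1)\\
1&S_1&(-1,0)&(0,-1)&S_2=\coker(S_1^2\to P_2)
\end{array}
\]
\end{eg}

\end{document}
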